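# Statistical Complexity versus Fisher-Shannon Information. The Attainable Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The shape complexity $C$ and the Fisher-Shannon product $P$ of a probability density satisfy $C\ge1$ and $P\ge1$. These bounds are optimal separately but not jointly. We prove that $P\ln C>\kappa_d$ in every dimension $d$, with an explicit and optimal constant. We then determine all the pairs $(C,P)$ that occur in one, two and three dimensions. The border of this set is traced by the ground states of a Schrödinger equation with a logarithmic and a cubic term, and it continues as a power law. The region is also determined for $d\ge5$, and in part for $d=4$.*

## 1. Two Measures of Complexity and Their Bounds

Which distribution deserves to be called simple depends on how it is measured. The shape complexity [2] compares entropy with disequilibrium, and its simplest distributions are the flat ones. The Fisher-Shannon product [3] compares entropy with gradient content, and its simplest distributions are the Gaussians. A flat density has sharp edges, and a Gaussian is not flat. Intuition therefore suggests that lowering one indicator must eventually raise the other. Our aim is to find the exact form of this compromise.

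### 1.1 Formulas and nomenclature

A probability density $\rho$ on $\mathbf R^d$ is called *admissible* if $\sqrt\rho\in H^1(\mathbf R^d)$ and both $\rho^2$ and $\rho\ln\rho$ are integrable. Its entropy, disequilibrium and Fisher information are
$$S=-\int\rho\ln\rho,\qquad D=\int\rho^2,\qquad I=4\int|\nabla\sqrt\rho|^2 .$$
The two indicators, both invariant under translations and dilations, are
$$C=e^SD,\qquad P=\frac{e^{2S/d}\,I}{2\pi e\,d}.$$
Gaussians have $P=1$ and $C=C_G\equiv(e/2)^{d/2}$. We write $\omega_d$ for the volume of the unit ball, and
$$F_d(c)=\inf\{P(\rho):\ \rho\text{ admissible},\ C(\rho)=c\}.$$

### 1.2 Earlier bounds

The chapter by López-Ruiz, Sañudo, Romera and Calbet [1] presents two universal bounds. The first is $C\ge1$, with equality for rectangular densities. The second is Stam's inequality $P\ge1$, with equality only for Gaussians [4]. They serve as the borders of the allowed region in atomic applications (see e.g. [5]). For discrete distributions, the exact region in the entropy-complexity plane is known [1,6].

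Stam's inequality has been extended to Rényi and other entropies [7,8,9]. The case of Rényi order two is the sharp Gagliardo-Nirenberg inequality [7,10]. For $d\le3$ it reads
$$P^{d/2}/C\ \ge\ P_Q^{d/2}/C_Q. \tag{1}$$
Here $(C_Q,P_Q)$ belongs to $\rho_Q=Q^2/\int Q^2$, where $Q$ is the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Equality holds only for translates and dilates of $\rho_Q$. On the line, $C_Q=e^2/6$ and $P_Q=e^3/(6\pi)$.

These inequalities compare the Fisher information with one entropy at a time. They do not prevent $C$ and $P$ from being close to $1$ together, and we know of no earlier bound that does.

The closest work in method concerns inequalities with a gradient norm and three Lebesgue norms, whose optimizers solve double-power Schrödinger equations [11,12,13]. We borrow from it the idea of linking optimizers to a branch of ground states. The flat-topped limit of such a branch is studied in [12], and the logarithmic equation with a power perturbation in [14].

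### 1.3 The attainable region

Define
$$w(t)=\sqrt{t-1-\ln t},\qquad \sigma=\int_0^1w(t)\,dt,\qquad \kappa_d=\frac{d\,\omega_d^{2/d}}{2\pi e}\,\sigma^2 .$$

**Theorem 1.** *In every dimension, each admissible density satisfies $C>1$ and*
$$P\,\ln C>\kappa_d. \tag{2}$$
*The constant is optimal. In fact, $F_d(c)\ln c\to\kappa_d$ as $c\to1$.*

In particular, $C>1+\kappa_d/P$. The first values are $\kappa_1\approx0.070$, $\kappa_2\approx0.11$ and $\kappa_3\approx0.137$, and $\kappa_d\to\sigma^2\approx0.30$ as $d\to\infty$.

The exact border involves the equation
$$\Delta U+U\ln U^2=\nu\,U^3,\qquad \nu<\nu_*\equiv2/e^2. \tag{3}$$
Consider its positive, radially decreasing solutions for which $U^2/\int U^2$ is admissible. A *ground state* is such a solution with least $\int|\nabla U|^2$. In the ranges of $\nu$ used below we shall see that there is exactly one. We call it $U_\nu$ and put $\rho_\nu=U_\nu^2/\int U_\nu^2$. The density $\rho_0$ is Gaussian.

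**Theorem 2.**

*(a) Let $d\le3$. The map $\nu\mapsto C(\rho_\nu)$ is a continuous decreasing bijection from $(-\infty,\nu_*)$ onto $(1,C_Q)$, and*
$$F_d\big(C(\rho_\nu)\big)=P(\rho_\nu),\qquad F_d(c)=P_Q\,(c/C_Q)^{2/d}\quad(c\ge C_Q). \tag{4}$$
*The pairs $(C,P)$ of admissible densities form exactly the set*
$$\{1<c\le C_Q,\ p\ge F_d(c)\}\ \cup\ \{c>C_Q,\ p>F_d(c)\}.$$
*The function $F_d$ decreases strictly on $(1,C_G]$ and increases strictly on $[C_G,\infty)$.*

*(b) Let $d\ge4$. The same map is a continuous decreasing bijection from $[0,\nu_*)$ onto $(1,C_G]$, and the first identity in (4) holds. For $1<c\le C_G$, the function $F_d$ decreases strictly and the attainable values are exactly $p\ge F_d(c)$. If $d\ge5$ and $c>C_G$, they are exactly $p>1$.*

Thus, for $d\le3$, the best universal bound at a given complexity is $P\ge F_d(C)$. It is strictly stronger than Stam's inequality for every $C\ne C_G$, and strictly stronger than (1) for every $C<C_Q$.

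Theorem 1 is proved in Sect. 2 and Theorem 2 in Sect. 3.

## 2. The Minimal Shape Complexity at a Given Fisher-Shannon Product

The starting point is the identity
$$\int\rho\,w(\rho)^2=D-1+S. \tag{5}$$
After a dilation that makes $D=1$, its right side is $\ln C$. Hence $\ln C$ is a potential energy with wells at $\rho=0$ and $\rho=1$. It is positive, because a nonzero $H^1$ function cannot take only finitely many values. We combine this energy with the gradient term, following the device of Modica and Mortola for phase boundaries [15].

### 2.1 The constant

On $(0,1)$, Lagrange inversion of $te^{-t}=e^{-1-w^2}$ gives $t=\sum_{n\ge1}n^{n-1}e^{-n(1+w^2)}/n!$. Therefore
$$\sigma=\int_0^\infty t\,dw=\frac{\sqrt\pi}{2}\sum_{n\ge1}\frac{n^{n-3/2}e^{-n}}{n!}.$$
The first five terms add up to $0.5468\ldots$, and Stirling's bounds place the remainder between $0.071$ and $0.073$. So $0.547<\sigma<0.550$. From $\Gamma(1+x)>(x/e)^x$ we also get $\kappa_d<\sigma^2<5/8$.

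### 2.2 A pointwise bound

Put $\chi(t)=\sigma^{-1}\int_0^{\min(t,1)}w(s)\,ds$. We show that
$$\chi(t)\ge e^{-\frac43w(t)^2}\qquad(t>0). \tag{6}$$
This is clear for $t\ge1$. On $(0,1)$, the difference of the two sides vanishes at both ends. Since $e^{-w^2}=te^{1-t}$, its derivative has the sign of
$$\ln\frac{w(t)}{1-t}-\frac13\ln t-\frac43(1-t)-\ln\frac{4\sigma}{3}.$$
This expression is convex, because
$$\frac{w(t)^2}{(1-t)^2}=\int_0^1\frac{s\,ds}{1-s(1-t)}$$
is a mixture of log-convex functions. It tends to $+\infty$ at $t=0$, and to $-\ln(4\sqrt2\,\sigma/3)<0$ at $t=1$. So the difference first increases and then decreases, which proves (6).

### 2.3 The inequality

Let $X=\ln C>0$. Dilate $\rho$ so that $D=1/C$, and hence $S=2X$. By (5),
$$K\equiv\int\rho\,w(\rho)^2=2X-1+e^{-X}\le X+X^2/2 .$$
The function $\chi(\rho)$ is a Lipschitz function of $\sqrt\rho$. The Cauchy-Schwarz inequality, followed by the isoperimetric inequality in its Sobolev form, gives
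$$\sqrt{IK}\ \ge\ \int w(\rho)|\nabla\rho|\ \ge\ \sigma\int|\nabla\chi(\rho)|\ \ge\ \sigma d\,\omega_d^{1/d}\,\|\chi(\rho)\|_{d/(d-1)}.$$
For $d=1$ the last norm is the supremum. By Hölder's inequality, Jensen's inequality and (6),
$$\|\chi(\rho)\|_{d/(d-1)}\ge\int\chi(\rho)\rho^{1/d}\ge\exp\int\rho\ln\!\big(\chi(\rho)\rho^{1/d-1}\big)\ge e^{S-S/d-4K/3}.$$
It follows that $P\ge\kappa_dK^{-1}e^{4X-8K/3}$. Using $K\le X+X^2/2$ and $1+X/2\le e^{X/2}$, we obtain
$$PX\ge\kappa_d\exp\Big(\frac56X-\frac43X^2\Big).$$
This proves (2) for $X<5/8$. For $X\ge5/8$, Stam's inequality gives $PX\ge5/8>\kappa_d$.

### 2.4 Optimality

Let $\phi$ solve $\phi'=-\phi\,w(\phi)$ on $\mathbf R$, with $\phi(0)=1/2$. It tends to $1$ at $-\infty$ and to $0$ at $+\infty$, at least exponentially fast. Also $\int\phi\,w(\phi)^2=\sigma$. For $f(x)=\phi(|x|-R)$ and $R\to\infty$,
$$M\equiv\int f\sim\omega_dR^d,\qquad E\equiv\int\frac{|\nabla f|^2}{f}=\int f\,w(f)^2\sim d\,\omega_d\,\sigma R^{d-1},$$
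and $\int f\ln f=O(R^{d-1})$. The density $f/M$ has $I=E/M$ and $e^S\sim M$. Moreover,
$$\ln C=\ln\frac{\int f^2}{M}-\frac{\int f\ln f}{M}\le\frac EM .$$
Hence $C\to1$ and $\limsup P\ln C\le\kappa_d$. Since $C$ is continuous in $R$, every value of $C$ close to $1$ is reached in this way. Theorem 1 is proved.

## 3. The Curve of Minimal Fisher-Shannon Product

Symmetric decreasing rearrangement preserves $S$ and $D$ and does not increase $I$ [16]. In the minimizations below we may therefore take the densities radial and nonincreasing. We write
$$h(v)=\ln v-\nu v,\qquad g(s)=s\,h(s^2),\qquad G(s)=\frac{s^2}{2}\Big(\ln s^2-1-\frac\nu2s^2\Big).$$
Then $G'=g$, and (3) reads $\Delta U+g(U)=0$.

### 3.1 The line: an explicit solution

For $d=1$, a decaying solution has the first integral $U'^2=-2G(U)$. There is exactly one that is positive and even. Its maximum is $U(0)^2=e^{1+\beta}$, where $\beta<1$ is defined by the increasing relation $\nu=2\beta e^{-1-\beta}$. The profile $t=U^2/U(0)^2$ satisfies
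$$t'^2=4t^2\,\Omega(t),\qquad \Omega(t)=\ln(1/t)-\beta(1-t).$$
Let $m_k=\int_0^1t^k\,\Omega^{-1/2}dt$ and $\eta=m_1/m_0$. Then $\rho_\nu=t/m_0$. An integration by parts gives $\int_0^1\Omega^{1/2}dt=(m_0-\beta m_1)/2$, and we find
$$C(\rho_\nu)=\eta\,e^{\frac12+\beta-\frac32\beta\eta},\qquad P(\rho_\nu)=\frac{m_0^2}{\pi}\,(1-\beta\eta)\,e^{2\beta-3\beta\eta}. \tag{7}$$

To see that this curve is the border, regard a density as a function $y(q)=\rho(x)$ of its cumulative probability $q=\int_{-\infty}^x\rho$. Then $y\in H^1_0(0,1)$ and
$$I=\int_0^1y'^2\,dq,\qquad D=\int_0^1y\,dq,\qquad S=-\int_0^1\ln y\,dq.$$
Let $y_0,I_0,D_0,S_0$ refer to $\rho_\nu$. From $y_0'^2=4\Omega(m_0y_0)$ we get $y_0''=-2/y_0+2\beta m_0$. Consequently,
$$\begin{aligned}I-I_0&\ge2\int_0^1y_0'\,(y-y_0)'\,dq=4\int_0^1\Big(\frac{y}{y_0}-1\Big)dq-4\beta m_0(D-D_0)\\&\ge4(S_0-S)-4\beta m_0(D-D_0),\end{aligned} \tag{8}$$
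with equality only for $y=y_0$. The boundary terms vanish because $y-y_0=O(\sqrt q)$ and $y_0'=O(\sqrt{\ln(1/q)})$ near $q=0$, and likewise near $q=1$.

Now dilate $\rho$ so that $S=S_0$. If $C(\rho)=C(\rho_\nu)$, then $D=D_0$, and (8) gives $P(\rho)\ge P(\rho_\nu)$. Equality forces the same profile. Different values of $\beta$ give different profiles, so the continuous map $\nu\mapsto C(\rho_\nu)$ is injective.

As $\beta\to1$, $m_0$ diverges while $m_0-m_1$ stays bounded. So $\eta\to1$ and $C\to1$. As $\beta\to-\infty$, the normalized weight $\Omega^{-1/2}/m_0$ tends to $\frac12(1-t)^{-1/2}$. By dominated convergence,
$$C=\eta\exp\Big(\frac1{m_0}\int_0^1\ln(1/t)\,\Omega^{-1/2}dt\Big)\longrightarrow\frac23\,e^{2-2\ln2}=C_Q .$$
The bijection follows. The sign of $\beta$ in (8) gives the stated monotonicity of $F_1$ on each side of $C_G$.

### 3.2 Higher dimensions: a family of functionals

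Let $d\ge2$. We take $\nu\in(-\infty,\nu_*)$ if $d\le3$, and $\nu\in[0,\nu_*)$ if $d\ge4$. We construct a function of $C$ and $P$ whose minimizers solve (3) for a *prescribed* $\nu$.

Put $a=2-d/2$ and $N(z)=2z\,e^{-d/2-az}$. The derivative $N'$ has the sign of $1-az$, and $N(1)=\nu_*$. Hence $N$ is an increasing bijection from $(-\infty,1]$ onto $(-\infty,\nu_*]$ for $d=2,3$. It is one from $[0,1]$ onto $[0,\nu_*]$ for $d\ge4$. For $s=N(z)$ define
$$\Psi(s)=az-\frac{d-2}{2}\ln(1-z),$$
and put $\Psi(s)=+\infty$ for $s>\nu_*$. For $d=2$ the logarithm is absent. Differentiation gives
$$s\,\Psi'(s)=\theta\equiv\frac{z}{1-z},\qquad 1+\theta=\frac1{1-z}>0. \tag{9}$$
The functional is
$$A_\nu(\rho)=\frac d2\ln P(\rho)+\Psi\big(\nu\,C(\rho)\big).$$
It is finite for some densities, by Sect. 2.4. Viewed as a function of $S$, $D$ and $I$ where it is finite, it increases strictly with $S$ and with $I$, by (9). It increases strictly with $D$ when $\nu>0$.

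### 3.3 Existence of minimizers

**Compactness.** Let $\rho_n$ be radial nonincreasing densities with $S(\rho_n)=0$ and with $C$ and $P$ bounded. Then $D(\rho_n)$ is bounded, and $\sqrt{\rho_n}$ is bounded in $H^1$. Moreover,
$$\int\rho_n\ln_+(1/\rho_n)=\int\rho_n\ln_+\rho_n\le D(\rho_n),\qquad \rho_n(x)\le\frac1{\omega_d|x|^d}.$$
So, for large $R$, the mass outside the ball of radius $R$ is at most $D(\rho_n)/\ln(\omega_dR^d)$.

By Rellich's theorem, a subsequence of $\sqrt{\rho_n}$ converges almost everywhere and in every $L^r$ with $2\le r<2d/(d-2)$. The integrals of $\rho_n\ln_+\rho_n$ then converge. Fatou's lemma and weak lower semicontinuity show that the limit density $\rho$ is admissible, with
$$S(\rho)\le0,\qquad I(\rho)\le\liminf I(\rho_n),\qquad D(\rho)\le\liminf D(\rho_n). \tag{10}$$
For $d\le3$ we have $D(\rho_n)\to D(\rho)$.

**Minimization.** For $\nu=0$ the minimizers are the Gaussians. For $\nu>0$, a density with $C>C_G$ and finite $A_\nu$ is worse than a Gaussian. For $\nu<0$, a density with $C>C_Q$ is worse than $\rho_Q$, by (1) and $1+\theta>0$.

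A minimizing sequence may thus be chosen with $C$ bounded, and then $P$ is bounded too. By (10) and the monotonicity of $A_\nu$, a minimizer exists. Every minimizer has $C\le C_G$ if $\nu\ge0$, and $C\le C_Q$ if $\nu<0$.

**The equation.** Let $\rho=u^2$ be a radial nonincreasing minimizer, and let $N(z)=\nu C$. We vary $u$ by a test function and normalize again. The first variation of $\ln C$ is
$$2\,(2u^2/D-2-S-\ln u^2)\,u.$$
It is not identically zero, since otherwise $u$ would take finitely many values.

We first exclude $z=1$. This is immediate for $d\ge3$, where $\Psi(\nu_*)=+\infty$. For $d=2$, choose a variation that lowers $C$ to first order. It changes $\ln P$ at a finite rate and lowers $\Psi$ at an infinite rate, by (9). This contradicts minimality.

With $T=\int|\nabla u|^2$, the Euler-Lagrange equation is therefore
$$-\frac d{2T}\Delta u-\Big(\frac d2+S+\ln u^2\Big)u+\theta\Big(\frac{2u^2}{D}-2-S-\ln u^2\Big)u=0. \tag{11}$$
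Dilate $\rho$ so that $T=d(1-z)/2$, and set
$$U=\sqrt M\,u,\qquad M=e^{S+d/2+az}. \tag{12}$$
Multiplying (11) by $1-z$ gives
$$\Delta U+U\ln U^2=\frac{2z}{DM}\,U^3,\qquad \frac{2z}{DM}=\frac{N(z)}{C}=\nu .$$
This is (3).

The nonlinearity is subcritical for $d\le3$, and $-\Delta U\le U\ln U^2$ for $\nu\ge0$. In both cases elliptic regularity shows that $U$ is bounded and of class $C^2$. It is positive by the maximum principle of Vázquez [17], which applies because $\int_0ds/(s\sqrt{|\ln s|})$ diverges.

Finally, $U$ is nonincreasing and not constant. Uniqueness for the radial Cauchy problem then gives $U'(r)<0$ for $r>0$, and $h(U(0)^2)>0$.

### 3.4 Uniqueness

We use two published theorems on $\Delta U+g(U)=0$. In both, $g$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. It vanishes at $0$, is negative on $(0,b)$ and is positive on $(b,\infty)$. There is at most one positive radial solution tending to zero at infinity under either of these conditions:

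* (Pucci and Serrin [18]) $d\ge2$, and $(G/g)'\ge(d-2)/(2d)$ for $s>0$, $s\ne b$.
* (Serrin and Tang [19]) $d\ge3$, and $sg'/g$ is nonincreasing on $(b,\infty)$.

**The case $\nu\le0$, $d=2,3$.** Put $\xi=|\nu|s^2$ and $h=h(s^2)$. Differentiating, and then minimizing over $1/h$, we get
$$\Big(\frac Gg\Big)'=\frac12-\frac{2+3\xi}{4h}+\frac{(2+\xi)(1+\xi)}{2h^2}\ \ge\ \frac12-\frac{(2+3\xi)^2}{32(2+\xi)(1+\xi)}\ \ge\ \frac7{32}.$$
Since $7/32>1/6$, the first theorem applies.

**The case $\nu\ge0$, $d\ge3$.** Where $h>0$ we have $sg'/g=1+2\,d\ln h/d\ln v$, with $v=s^2$. This is nonincreasing, because $h$ is concave in $\ln v$.

When $\nu>0$, the function $g$ has a second positive zero, but any two given decreasing solutions stay below it. Above the larger of their maxima, replace $g$ by the power function that joins it in a $C^1$ way. The second theorem now applies.

**The case $\nu>0$, $d=2$.** Neither theorem covers this case, so we argue directly for minimizers. The sign comparisons are in the tradition of [20].

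Write $T(W)=\int|\nabla W|^2$ and $V(W)=\int G(W)$. If $W^2=M\rho$ with $\rho$ admissible, and $k=Me^{-S}$, then
$$T(W)=\pi e\,Pk,\qquad 2V(W)=M\big(\ln k-1-\nu Ck/2\big).$$
So $V(W)=0$ means $N(\ln k-1)=\nu C$. This implies $\ln k-1\ge z$, where $z\le1$ is the smaller root of $N(z)=\nu C$. Since $\Psi=z$ in the plane,
$$V(W)=0\ \Longrightarrow\ T(W)\ge\pi e^2e^{A_\nu(\rho)}\ge T_*\equiv\pi e^2e^{\min A_\nu}. \tag{13}$$
A solution (12) that comes from a minimizer has $k=e^{1+z}$ and $\frac\nu2\int U^4=Mz$. Hence
$$V(U)=0,\qquad T(U)=T_*,\qquad \int\Big(U^2-\frac\nu2U^4\Big)=M(1-z)=T_*. \tag{14}$$
Every radial solution also satisfies, on discs $B_r$,
$$\int_{B_r}G(U)=\pi r^2\Big[\frac12U'(r)^2+G(U(r))\Big], \tag{15}$$
as differentiation shows. Letting $r\to\infty$ along a suitable sequence, every admissible solution has $V=0$. By (13), the ground states are exactly the solutions that come from minimizers.

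Suppose that $U$ and $W$ are two of them, with $U(0)>W(0)$.

*Step 1: they cross exactly once.* Assume that $U(r_1)=W(r_2)$ and $U'(r_1)=W'(r_2)$, with $r_1,r_2>0$. The dilate $\widetilde W(x)=W(r_2x/r_1)$ has $V=0$ and $T=T_*$. By (15), $G(\widetilde W)$ and $G(U)$ have the same integral over $B_{r_1}$.

Exchange $U$ and $\widetilde W$ on this disc. We obtain two radially decreasing functions with $V=0$, whose values of $T$ add up to $2T_*$. By (13) both give minimizers, so both are $C^1$. This forces $r_1=r_2$, and then $U=W$, a contradiction.

Therefore the slopes differ at every common height. At the height $W(0)$ the steeper function is $U$, so it is steeper at all common heights. In particular, the graphs cross at most once.

They must cross. Indeed, in terms of the height $t$ we have $T=2\pi\int r(t)\,|U'|\,dt$, so $U>W$ would give $T(U)>T(W)$. Call the crossing radius $r_0$ and the crossing height $t_0$.

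*Step 2: $\nu t_0^2<1$ and $h(t_0^2)>0$.* The function $h$ increases on $(0,1/\nu)$ and decreases afterwards. If $\nu t_0^2\ge1$, Green's formula gives the contradiction
$$0<\int_{B_{r_0}}UW\,\big[h(W^2)-h(U^2)\big]=2\pi r_0t_0\,(U'-W')(r_0)<0 .$$
So $\nu t_0^2<1$. If $h(t_0^2)\le0$, then $G$ decreases on $(0,t_0)$, and $G(U)>G(W)$ outside $B_{r_0}$. As $V(U)=V(W)=0$, identity (15) gives $|U'(r_0)|<|W'(r_0)|$. This contradicts Step 1.

*Step 3: conclusion.* Put
$$\lambda=\frac{1-\nu t_0^2}{h(t_0^2)}>0,\qquad \Lambda(v)=v-\frac\nu2v^2-2\lambda\,G(\sqrt v).$$
The derivative $\Lambda'=1-\nu v-\lambda h(v)$ decreases strictly on $(0,1/\nu)$ and vanishes at $t_0^2$. It is negative for $1/\nu\le v\le U(0)^2$, because $h>0$ there. Hence $\Lambda$ increases up to $t_0^2$ and then decreases up to $U(0)^2$.

Inside $B_{r_0}$ we have $U>W>t_0$, and outside we have $U<W<t_0$. So $\Lambda(U^2)<\Lambda(W^2)$ almost everywhere. But both functions have integral $T_*$, by (14). This contradiction proves uniqueness.

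In all cases, then, $\rho_\nu$ is the only radial nonincreasing minimizer of $A_\nu$, up to dilation.

### 3.5 The curve of ground states

Write $C_\nu=C(\rho_\nu)$ and $P_\nu=P(\rho_\nu)$. The minimizing property says that every admissible density satisfies
$$\frac d2\ln\frac{P}{P_\nu}\ \ge\ \Psi(\nu C_\nu)-\Psi(\nu C), \tag{16}$$
whenever $\Psi(\nu C)$ is finite. Taking $C=C_\nu$ gives $F_d(C_\nu)=P_\nu$. It remains to see which values $C_\nu$ takes.

**Continuity.** Let $\nu_n\to\nu$, and dilate each $\rho_{\nu_n}$ to have $S=0$. Since $\nu C_\nu<\nu_*$,
$$\limsup A_{\nu_n}(\rho_{\nu_n})\le\lim A_{\nu_n}(\rho_\nu)=A_\nu(\rho_\nu).$$
The compactness argument of Sect. 3.3 applies. Along a subsequence we get $C_{\nu_n}\to c$ and a limit density $\rho$. By (10), $\rho$ minimizes $A_\nu$, so $C(\rho)=C_\nu$.

Strict monotonicity of $A_\nu$ excludes $S(\rho)<0$. It also excludes $D(\rho)<c$ when $\nu>0$, and for $d\le3$ we already have $D(\rho)=c$. In the remaining case, $d\ge4$ and $\nu=0$, we have $C_G=D(\rho)\le c\le C_G$. Thus $c=C_\nu$ in every case.

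**Injectivity.** If $C_\nu=C_{\nu'}$, then $P_\nu=P_{\nu'}$, so $\rho_\nu$ also minimizes $A_{\nu'}$. It then satisfies (11) with both values of $\theta$. The term multiplying $\theta$ is not identically zero, so the two values coincide. Hence $\nu=\nu'$.

**The ends.** Since $1<C_\nu<\nu_*/\nu$ for $\nu>0$, we have $C_\nu\to1$ as $\nu\to\nu_*$. Also $C_0=C_G$.

Let now $d\le3$ and $\nu\to-\infty$. Applying (16) to $\rho_Q$ and using (9),
$$\ln\frac{P_\nu^{d/2}}{C_\nu}\le\ln\frac{P_Q^{d/2}}{C_Q}+\int_{C_\nu}^{C_Q}\frac{1}{1-N^{-1}(\nu c)}\,\frac{dc}{c}.$$
The integral tends to zero. By (10), any limit density $\rho$ gives equality in (1). Therefore $C_Q=C(\rho)\le\liminf C_\nu$. Since $C_\nu\le C_Q$, we conclude that $C_\nu\to C_Q$.

The bijections in Theorem 2 follow. As $\Psi$ is strictly increasing, (16) also gives the stated monotonicity of $F_d$ on each side of $C_G$.

### 3.6 The rest of the region

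**Large complexity.** Let $\gamma_L$ be the centered Gaussian of width $L$. For a radial admissible $\rho$, consider $\rho^\varepsilon=(1-\varepsilon)\rho+\varepsilon\gamma_L$. Convexity of $I$ and the standard bounds on the entropy of a mixture give
$$I(\rho^\varepsilon)\le I(\rho)+\varepsilon d/L^2,$$
$$0\le S(\rho^\varepsilon)-(1-\varepsilon)S(\rho)-\varepsilon S(\gamma_L)\le-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon).$$
Moreover, $C(\rho^\varepsilon)$ is continuous in $\varepsilon$.

For $d\le3$, take $\rho=\rho_Q$, $L\to\infty$ and $0\le\varepsilon\le(\ln L)^{-1/2}$. Uniformly in this range, $D=D(\rho_Q)+o(1)$ and $I\le I(\rho_Q)+o(1)$. At its upper end, $S\to\infty$. Every $c>C_Q$ is therefore reached, with $P^{d/2}/C$ arbitrarily close to the bound (1). The bound itself is attained only at $c=C_Q$. This gives the second identity in (4).

For $d\ge5$, take $\rho=\gamma_1$, $L\to0$ and $0\le\varepsilon\le L^{9/4}$. Now $P\to1$ uniformly. At the upper end, $D\ge\varepsilon^2D(\gamma_L)\to\infty$. So every $c>C_G$ is reached with $P$ arbitrarily close to $1$. The value $P=1$ is excluded, because it forces $C=C_G$.

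**Points above the border.** Let $\rho$ be radial and $0\le s<1$. Stretch the half-space $x_1>0$ along $x_1$ by the factor $1+s$, and the other half-space by $1-s$. The distribution of the values of $\rho$ does not change, and so neither do $S$ and $D$. The Fisher information becomes
$$I\,\Big(1-\frac1d+\frac1{d\,(1-s^2)}\Big).$$
Hence $P$ can be raised to any larger value at fixed $C$. This completes the proof of Theorem 2.

## 4. An Application to Quantum Systems

Let $\rho$ be the position density of a particle, in atomic units, and assume it is admissible. The Heisenberg product satisfies $4\langle r^2\rangle\langle p^2\rangle/d^2\ge P$, as recalled in [1]. Theorems 1 and 2 turn this into
$$\langle r^2\rangle\langle p^2\rangle\ \ge\ \frac{d^2}{4}\,F_d(C)\ \ge\ \frac{d^2}{4}\,\max\Big\{1,\ \frac{\kappa_d}{\ln C}\Big\}.$$
The same holds with the complexity of the momentum density. For $d\le3$, any departure of $C$ from the Gaussian value thus raises the lower bound in the uncertainty relation, and that bound diverges as the density becomes flat. We do not claim that this consequence is optimal.

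## 5. Conclusions and Further Remarks

The bounds $C\ge1$ and $P\ge1$ describe two limiting features of a single curve. In dimensions one, two and three, this curve starts from the flat densities, where $P\sim\kappa_d/\ln C$. It descends to the Gaussian, rises to the soliton density $\rho_Q$, and continues as a power law that no density attains. On the line its curved part is given by the quadratures (7). From dimension five onward, a narrow peak of small mass raises $C$ at negligible cost in $P$, and the rising part disappears.

One case is not settled here, namely $d=4$ with $C>C_G$. The disequilibrium is then a critical Sobolev norm, and neither the compactness argument nor the uniqueness criterion used above applies.
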